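\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cc}{\mathbf{c}}

\title{A short proof of local well-posedness for the 1d compressible Navier--Stokes system with rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the local well-posedness theorems of Chen, Hu and Nguyen for the isentropic and the full 1d compressible Navier--Stokes systems. Both follow from one estimate for a parabolic equation with a measurable coefficient. In particular, the hypothesis that the initial specific volume is almost piecewise continuous can be dropped.
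\end{abstract}

\section{Introduction}

In Lagrangian mass coordinates, a viscous heat-conducting gas on the line obeys
\begin{equation}\label{ns}
v_t=u_x,\qquad u_t+p_x=\Big(\frac{\mu u_x}{v}\Big)_x,\qquad
\Big(e+\frac{u^2}{2}\Big)_t+(pu)_x=\Big(\frac{\kappa\theta_x+\mu uu_x}{v}\Big)_x .
\end{equation}
The unknowns are the specific volume $v$, the velocity $u$ and the temperature $\theta$. The pressure $p$ and the internal energy $e$ are functions of these, and $\mu,\kappa$ are positive constants.

Two models are treated below. One is the isentropic system
\begin{equation}\label{isen}
v_t=u_x,\qquad u_t=\Big(\frac{\mu u_x}{v}-p(v)\Big)_x .
\end{equation}
The other is the polytropic ideal gas, $p=K\theta/v$ and $e=\cc\theta$ with constants $K,\cc>0$. In terms of the stress $\Sigma$, it reads
\begin{equation}\label{full}
v_t=u_x,\qquad u_t=\Sigma_x,\qquad \cc\theta_t=\Big(\frac{\kappa\theta_x}{v}\Big)_x+\Sigma u_x,
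\qquad\text{where } \Sigma=\frac{\mu u_x-K\theta}{v}.
\end{equation}

We recall some earlier work. Global strong solutions with large data go back to Kazhikhov and Shelukhin \cite{KS}. Discontinuous data were studied by Hoff \cite{Hoff}, and data in Lebesgue spaces by Amosov and Zlotnik (see \cite{Z} and its references) and by Jiang and Zlotnik \cite{JZ}. Liu and Yu \cite{LY} constructed the heat kernel for a $BV$ coefficient and used it to solve \eqref{isen} for small $BV\cap L^1$ data. Wang, Yu and Zhang \cite{WYZ} obtained the corresponding result for \eqref{full}. Recently Danchin \cite{D} treated \eqref{isen} in critical Besov spaces, where $v$ is continuous.

Our subject is the work of Chen, Hu and Nguyen \cite{CHN}, which has a sequel on global solutions \cite{CHHN}. They proved local well-posedness for large data of negative regularity, with
\begin{equation}\label{v0}
v_0\in L^\infty(\R),\qquad v_0\ge\lambda_0>0 .
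\end{equation}
They also required that, for some $\varepsilon>0$ and a sufficiently small $\delta_0>0$,
\begin{equation}\label{jump}
|v_0(x)-v_0(y)|\le\delta_0\quad\text{whenever }|x-y|\le\varepsilon\text{ and }xy>0,
\end{equation}
or a similar condition with finitely many jump points. We prove their theorems by a shorter argument, in which \eqref{jump} plays no role.

Fix $0<\alpha<1$ and $0<\gamma<\frac12$. This includes the range $0<\alpha<\gamma\ll1$ of \cite{CHN}. Write $\|\cdot\|_q$ for the norm of $L^q(\R)$, and put $L^q_T=L^q((0,T)\times\R)$ and $\Delta_yh=h(\cdot+y)-h$. The norms of \cite{CHN} are
\begin{align*}
\|f\|_{X_T^{\sigma,q}}&=\sup_{0<s<T}s^\sigma\|f(s)\|_q+\sup_{0<s<t<T}s^{\sigma+\alpha}\frac{\|f(t)-f(s)\|_q}{(t-s)^\alpha},
\qquad \|f\|_{Y_T}=\|f\|_{X_T^{0,\infty}},\\
\|(u,\theta)\|_{Z_T}&=\|u_x\|_{L^2_T\cap X_T^{1/2,2}\cap X_T^{3/4,\infty}}
+\|\theta\|_{L^2_T\cap X_T^{1/2,2}}+\|\theta_x\|_{L^{6/5}_T\cap X_T^{5/6,6/5}},
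\end{align*}
where the norm of an intersection is the sum of the norms. As in \cite{CHN,CHHN}, $\theta_0\in\dot W^{-2/3,6/5}$ means that $\theta_0=\partial_x\bar\theta_0$ and
\[
\|\theta_0\|_{\dot W^{-2/3,6/5}}^{6/5}:=\int_\R\|\Delta_y\bar\theta_0\|_{6/5}^{6/5}\,\frac{dy}{|y|^{7/5}}<\infty .
\]
Equations are understood in distributions. Thus $f_t=G_x+R$, $f(0)=f_0$ means that $f(t)=f_0+\partial_x\int_0^tG+\int_0^tR$ in $\mathcal D'(\R)$ for every $t$.

\begin{theorem}\label{thmA}
Let $p\in W^{2,\infty}_{\rm loc}(0,\infty)$, let $v_0$ satisfy \eqref{v0}, and let $u_0=\partial_x\bar u_0$ with $\bar u_0\in\dot C^{2\gamma}$. There are $T,M>0$ and a solution of \eqref{isen} on $[0,T]$ with these data such that
\[
v\ge\lambda_0/2,\qquad \|v\|_{Y_T}\le2\|v_0\|_\infty,\qquad \|u_x\|_{X_T^{1-\gamma,\infty}}\le M .
\]
It is the only solution with $\inf v>0$ and $\|u_x\|_{X_T^{1-\gamma,\infty}}<\infty$.
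\end{theorem}

\begin{theorem}\label{thmB}
Let $v_0$ satisfy \eqref{v0}, and let $u_0\in L^2$ and $\theta_0\in\dot W^{-2/3,6/5}$. There are $T,B>0$ and a solution of \eqref{full} on $[0,T]$ with these data such that
\[
v\ge\lambda_0/2,\qquad \|v\|_{Y_T}\le2\|v_0\|_\infty,\qquad \|(u,\theta)\|_{Z_T}\le B .
\]
It is the only solution with $\inf v>0$ and $\|(u,\theta)\|_{Z_T}<\infty$.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{CHN}, and also their versions with several jumps (Theorems 4.1 and 5.1 there). Data that do not decay at infinity are treated in Theorem \ref{thmC}.

The proof in \cite{CHN} approximates $v_0$ by a piecewise Lipschitz function, solves a transmission problem at each jump, uses a parametrix between the jumps, and glues the estimates together. This is done for the weighted H\"older norms and again for the space-time Lebesgue norms. Three observations let us avoid these steps.
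\begin{enumerate}
\item If $f_t=(\phi(x)f_x)_x$, a primitive $U$ of $f$ solves $U_t=\phi U_{xx}$, so $f_x=U_t/\phi$. A gradient bound for $f$ is therefore a bound for a time derivative, and this needs no regularity of $\phi$. Hence we can linearize at $v_0$ itself.
\item We solve for the total energy instead of the temperature. The source $\Sigma u_x$, which is only in $L^1_T$, disappears. Each parabolic equation then has the form $f_t=(\phi f_x+F)_x$, and one linear estimate (Lemma \ref{main}) covers them all.
\item In this form, every nonlinear term of the full system gains a factor $t^{1/4}$. The norms $L^2_T$ and $L^{6/5}_T$ can then be left out of the iteration and recovered afterwards, without Calder\'on--Zygmund theory.
\end{enumerate}

The individual tools are not new. The weighted norms and the contraction scheme come from \cite{CHN}. The splitting of the Duhamel integral in Lemma \ref{main} is the classical one for analytic semigroups \cite[Chapter 4]{L}, also used in \cite[Lemma 2.3]{CHN}. Kernel bounds like those of Lemma \ref{kernel} are known even for complex coefficients, by Auscher, McIntosh and Tchamitchian \cite{AMT} and by McIntosh and Nahmod \cite{MN}. We include a proof, based on an energy decay argument of Saint-Venant type (cf.\ \cite{T}). Integrating the momentum equation in $x$ goes back at least to \cite{KS}, and the total energy is measured in a negative norm in the stability estimates of \cite{Z}. Our contribution is the way these tools are combined.

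Section \ref{secpre} records the properties of the kernel and of the norms, and Section \ref{secmain} proves the linear estimate. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{secisen} and \ref{secfull}. The kernel is constructed in the Appendix.

\section{Preliminaries}\label{secpre}

We always take $T\le1$. The constant in $A\lesssim A'$ may depend on the exponents, on the constitutive laws and on the upper and lower bounds of the coefficients, but not on $T$.

Let $\phi$ be measurable with $0<c_0\le\phi\le c_0^{-1}$. Put $\Gamma_t(x)=t^{-1/2}e^{-c|x|/\sqrt t}$, where $c=c(c_0)>0$ is small. The next lemma is proved in the Appendix.

\begin{lemma}\label{kernel}
There is a real continuous function $H(t,x,y)=H(t,y,x)$, smooth in $t>0$, such that for $j,k\in\{0,1,2\}$,
\[
\partial_tH=\phi(x)\partial_x^2H,\qquad \int_\R H(t,x,y)\frac{dy}{\phi(y)}=1,\qquad
|\partial_t^k\partial_x^jH|\lesssim t^{-k-j/2}\,\Gamma_t(x-y).
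\]
\end{lemma}

Define $S(t)h(x)=\int H(t,x,y)h(y)\,dy/\phi(y)$ whenever $\int_x^{x+1}|h|$ grows at most polynomially. By Lemma \ref{kernel}, for $1\le q\le\infty$ and $k\le2$,
\begin{equation}\label{S}
S'(t)=\phi\,\partial_x^2S(t),\qquad \|S^{(k)}(t)\|_{L^q\to L^q}\lesssim t^{-k}.
\end{equation}
Since $S(t)1=1$, we may subtract $h(x)$ under the integral. For $j=1,2$ and $k=0,1$ this gives
\begin{equation}\label{cancel}
|S(t)h-h|+t^{k+j/2}|\partial_t^k\partial_x^jS(t)h|\lesssim\int_\R\Gamma_t(y)|\Delta_yh|\,dy .
\end{equation}
In particular $S(t)h\to h$ in $L^1_{\rm loc}$ as $t\to0$. Integrating the identity in \eqref{S} over $(\epsilon,t)$ and letting $\epsilon\to0$, we get
\begin{equation}\label{intS}
\phi\,\partial_x^2\int_0^tS(\tau)h\,d\tau=S(t)h-h .
\end{equation}

We shall need negative weights as well. For $\sigma\in\R$, let $|f|_{\sigma,q}$ be defined like $\|f\|_{X^{\sigma,q}_T}$, but with the second supremum restricted to $t\le2s$. Let $X^{\sigma,q}$ be the corresponding Banach space. If $\sigma\ge0$, the triangle inequality handles the pairs $t>2s$, so
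\begin{equation}\label{equiv}
|f|_{\sigma,q}\le\|f\|_{X_T^{\sigma,q}}\le3|f|_{\sigma,q}.
\end{equation}
Solutions will be found in the Banach spaces $\V^{\sigma,q}$ with norm
\[
\|f\|_{\V^{\sigma,q}}=|f|_{\sigma-1/2,q}+|f_x|_{\sigma,q}.
\]

\begin{lemma}\label{rules}
The following hold, with all Lebesgue exponents in $[1,\infty]$.
\begin{enumerate}
\item[(i)] $|f|_{\sigma+\delta,q}\le T^\delta|f|_{\sigma,q}$ for $\delta\ge0$.
\item[(ii)] $|f_1f_2|_{\sigma_1+\sigma_2,q}\lesssim|f_1|_{\sigma_1,q_1}|f_2|_{\sigma_2,q_2}$ for $\frac1q=\frac1{q_1}+\frac1{q_2}$.
\item[(iii)] $|f|_{\sigma,q}\lesssim\sup_tt^\sigma(\|f\|_q+t\|f_t\|_q)$. Hence $|\int_0^tf|_{\sigma-1,q}\lesssim|f|_{\sigma,q}$ for $\sigma<1$.
\item[(iv)] $\|f_x\|_{\V^{\sigma,q}}\lesssim|f|_{\sigma-1,q}+|f_{xx}|_{\sigma,q}$.
\item[(v)] $\V^{\sigma,q}\subset X^{\sigma-\frac12+\frac1{2q}-\frac1{2r},\,r}$ for $r\ge q$, with a constant independent of $T$.
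\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. Since $s$ and $t$ are comparable, (ii) follows from H\"older's inequality and (iii) from $f(t)-f(s)=\int_s^tf_t$. For (iv) and (v) we use the rescaled Sobolev inequalities
\begin{equation}\label{sob}
\|h'\|_q\lesssim\ell^{-1}\|h\|_q+\ell\|h''\|_q,\qquad
\|h\|_r\lesssim\ell^{\frac1r-\frac1q}\big(\|h\|_q+\ell\|h'\|_q\big),
\end{equation}
which hold on every interval of length at least $\ell$. Apply them with $\ell=\sqrt s$ to $f(s)$ and to $f(t)-f(s)$.
\end{proof}

\begin{lemma}\label{volume}
Let $v_0$ satisfy \eqref{v0}, let $0<\delta<1$, and let $\Phi\in W^{2,\infty}_{\rm loc}(0,\infty)$. For $i=1,2$, put $v_i=v_0+\int_0^tg_i$, where $|g_i|_{1-\delta,\infty}\le M$. If $MT^\delta$ is small enough, then $v_i\ge\lambda_0/2$, $\|v_i\|_{Y_T}\le2\|v_0\|_\infty$, and
\[
|\Phi(v_i)|_{0,\infty}\lesssim1,\qquad |\Phi(v_1)-\Phi(v_2)|_{-\delta,\infty}\lesssim|g_1-g_2|_{1-\delta,\infty}.
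\]
In particular, taking $g_2=0$, we have $|\Phi(v_1)-\Phi(v_0)|_{-\delta,\infty}\lesssim M$.
\end{lemma}

\begin{proof}
By \eqref{equiv} and Lemma \ref{rules}(i),(iii), $\|v_i-v_0\|_{Y_T}\lesssim MT^\delta$. The bounds on $v_i$ follow once this norm is at most $\lambda_0/2$. On $[\lambda_0/2,2\|v_0\|_\infty]$ both $\Phi$ and $\Phi'$ are bounded and Lipschitz. Hence $\Phi(v_i)$ and the integral in
\[
\Phi(v_1)-\Phi(v_2)=(v_1-v_2)\int_0^1\Phi'\big(\xi v_1+(1-\xi)v_2\big)\,d\xi
\]
are bounded in $X^{0,\infty}$. Now use Lemma \ref{rules}(ii),(iii).
\end{proof}

\section{Main lemma and its proof}\label{secmain}

With $\phi$ as in Section \ref{secpre}, consider
\begin{equation}\label{lin}
f_t=(\phi f_x+F)_x,\qquad f(0)=\partial_xh .
\end{equation}
We measure $h\in L^1_{\rm loc}$ by $[h]_{\sigma,q}=\sup_{0<|y|\le1}|y|^{2\sigma-2}\|\Delta_yh\|_q$.

\begin{lemma}\label{main}
Let $\frac12\le\sigma<1$ and $1\le q\le\infty$. If $[h]_{\sigma,q}<\infty$ and $F\in X^{\sigma,q}$, then \eqref{lin} has exactly one solution with $f_x\in X^{\sigma,q}$. It is given by
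\begin{equation}\label{duh}
f=\partial_x\big(S(t)h+V\big),\qquad V(t)=\int_0^tS(t-\tau)F(\tau)\,d\tau,
\end{equation}
and it satisfies
\[
\|f\|_{\V^{\sigma,q}}\lesssim[h]_{\sigma,q}+|F|_{\sigma,q}.
\]
\end{lemma}

\begin{proof}
\emph{1. The initial datum.} By the triangle inequality, $\|\Delta_yh\|_q\le2[h]_{\sigma,q}|y|$ for $|y|\ge1$. So the right side of \eqref{cancel} has $L^q$ norm $\lesssim(t^{1-\sigma}+t^{1/2})[h]_{\sigma,q}\lesssim t^{1-\sigma}[h]_{\sigma,q}$. Lemma \ref{rules}(iii) gives $\|\partial_xS(t)h\|_{\V^{\sigma,q}}\lesssim[h]_{\sigma,q}$. By \eqref{intS}, $\partial_xS(t)h$ solves \eqref{lin} with $F=0$.

\emph{2. The force.} Assume $|F|_{\sigma,q}=1$. Considering $t\le2\tau$ and $t>2\tau$ separately, we see that
\[
\|F(t)-F(\tau)\|_q\lesssim\tau^{-\sigma}t^{-\alpha}(t-\tau)^\alpha\qquad(0<\tau<t<T).
\]
Write $F(\tau)=(F(\tau)-F(t))+F(t)$ in the definition of $V$. By \eqref{S} and \eqref{intS},
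\[
g(t):=\phi V_{xx}(t)=\int_0^tS'(t-\tau)\big(F(\tau)-F(t)\big)\,d\tau+(S(t)-1)F(t).
\]
The integral converges absolutely, and $\|g(t)\|_q\lesssim t^{-\sigma}$. For $t=s+a$ with $0<a\le s$, this formula yields
\begin{align*}
g(t)-g(s)={}&\int_0^s\big(S'(t-\tau)-S'(s-\tau)\big)\big(F(\tau)-F(s)\big)\,d\tau
+\int_s^tS'(t-\tau)\big(F(\tau)-F(t)\big)\,d\tau\\
&+\big(S(t)-S(s)\big)F(s)+(S(a)-1)\big(F(t)-F(s)\big).
\end{align*}
By \eqref{S}, each of the last three terms has norm $\lesssim a^\alpha s^{-\sigma-\alpha}$. In the first term, the bound on $S''$ gives $\|S'(t-\tau)-S'(s-\tau)\|\lesssim\frac{a}{(s-\tau)(t-\tau)}$. Splitting the integral at $\tau=s/2$, we bound its norm by a constant times
\[
\frac a{s^2}\int_0^{s/2}\tau^{-\sigma}d\tau+s^{-\sigma-\alpha}\int_0^\infty\frac{a\,\xi^{\alpha-1}}{\xi+a}\,d\xi\lesssim a^\alpha s^{-\sigma-\alpha}.
\]
Thus $|g|_{\sigma,q}\lesssim1$, and so $|V_{xx}|_{\sigma,q}\lesssim1$. By Fubini's theorem and \eqref{intS},
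\[
\int_0^tg=\phi\,\partial_x^2\int_0^t\!\int_0^{t-\tau}S(\xi)F(\tau)\,d\xi\,d\tau=V(t)-\int_0^tF .
\]
Hence $V_x$ solves \eqref{lin} with $h=0$. The same identity and Lemma \ref{rules}(iii) give $|V|_{\sigma-1,q}\lesssim1$. Then $\|V_x\|_{\V^{\sigma,q}}\lesssim1$ by Lemma \ref{rules}(iv).

\emph{3. Uniqueness.} Let $f$ solve \eqref{lin} with $h=0$, $F=0$ and $f_x\in X^{\sigma,q}$. Put $U=\int_0^t\phi f_x$. Then $U_x=f$ and $U_t=\phi U_{xx}$. Also $U\in C^1((0,T);L^q)$, $U(t)\in W^{2,q}$, and $\|U(t)\|_q\to0$ as $t\to0$. Two integrations by parts and the symmetry of $H$ show that $S(t)(\phi w'')=S'(t)w$ for $w\in W^{2,q}$. Therefore $S(t-\tau)U(\tau)$ is constant in $\tau\in(0,t)$. It tends to $0$ as $\tau\to0$, and to $U(t)$ in $L^1_{\rm loc}$ as $\tau\to t$. So $U=0$ and $f=0$.
\end{proof}

\begin{remark}\label{auto}
Formula \eqref{duh} does not involve $(\sigma,q)$. If the hypotheses hold for two pairs, both estimates therefore apply to the same solution. Also, suppose that $f_t=G_x$ and $f(0)=\partial_xh$, with $f_x,G\in X^{\sigma,q}$ and $[h]_{\sigma,q}<\infty$. Then $f\in\V^{\sigma,q}$, by the lemma with $F=G-\phi f_x$.
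\end{remark}

\section{Well-posedness for the isentropic Navier--Stokes equations}\label{secisen}

Let the data be as in Theorem \ref{thmA}, and write $\V=\V^{1-\gamma,\infty}$. For $u\in\V$, set
\[
v=v_0+\int_0^tu_x,\qquad F(u)=\mu\Big(\frac1v-\frac1{v_0}\Big)u_x-p(v).
\]
Let $\mathcal Tu$ be the solution of \eqref{lin} with $\phi=\mu/v_0$, $h=\bar u_0$ and $F=F(u)$. A fixed point of $\mathcal T$ solves \eqref{isen}.

\begin{lemma}\label{keyA}
Let $M>0$, and let $MT^\gamma$ be small enough. On the closed ball of radius $M$ in $\V$,
\[
\|\mathcal Tu\|_\V\le C_0+C_MT^\gamma,\qquad \|\mathcal Tu_1-\mathcal Tu_2\|_\V\le C_MT^\gamma\|u_1-u_2\|_\V .
\]
Here $C_0$ is independent of $M$ and $T$, and $C_M$ is independent of $T$.
\end{lemma}

\begin{proof}
By Lemma \ref{volume} with $\delta=\gamma$, the functions $\frac1v-\frac1{v_0}\in X^{-\gamma,\infty}$ and $p(v)\in X^{0,\infty}$ are bounded and Lipschitz in $u$ on the ball. By Lemma \ref{rules}(i),(ii), so is $F(u)\in X^{1-2\gamma,\infty}$. Hence
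\begin{equation}\label{FA}
|F(u)|_{1-\gamma,\infty}\le C_MT^\gamma,\qquad |F(u_1)-F(u_2)|_{1-\gamma,\infty}\le C_MT^\gamma\|u_1-u_2\|_\V .
\end{equation}
Since $[\bar u_0]_{1-\gamma,\infty}\le\|\bar u_0\|_{\dot C^{2\gamma}}$, Lemma \ref{main} gives both estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $M=C_0+1$ and then $T$ small. The map $\mathcal T$ is a contraction of the ball into itself. By Lemma \ref{volume} and \eqref{equiv}, its fixed point satisfies the stated bounds, with $3M$ in place of $M$.

Now let $(v_i,u_i)$, $i=1,2$, be two solutions in the uniqueness class. Each $v_i$ lies in $X^{0,\infty}$ and takes values in a compact subset of $(0,\infty)$. So $1/v_i,\,p(v_i)\in X^{0,\infty}$, and $u_i\in\V$ by Remark \ref{auto}.

Let $t_0\ge0$ be the largest time up to which the two solutions agree, and suppose $t_0<T$. Move the origin of time to $t_0$. This does not increase $|\cdot|_{\sigma,q}$ when $\sigma\ge0$, and the new $v_0$ satisfies \eqref{v0} with some $\lambda_0$. The difference $u_1-u_2$ solves \eqref{lin} with $\phi=\mu/v_0$, $h=0$ and force $F(u_1)-F(u_2)$. On a short interval $(0,T')$, Lemma \ref{main} and \eqref{FA} give
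\[
\|u_1-u_2\|_\V\le C(T')^\gamma\|u_1-u_2\|_\V,
\]
with $C$ independent of $T'$. So the solutions agree beyond $t_0$, a contradiction.
\end{proof}

\section{Well-posedness for the full Navier--Stokes system}\label{secfull}

Let the data be as in Theorem \ref{thmB}. We first solve the conservative system \eqref{ns} for $u$ and the total energy $E=\cc\theta+u^2/2$:
\begin{equation}\label{cons}
u_t=\Sigma_x,\qquad E_t=\Big(\frac{\kappa\theta_x}{v}+u\Sigma\Big)_x,\qquad (u,E)(0)=\big(u_0,\ \cc\theta_0+u_0^2/2\big).
\end{equation}
Here $v=v_0+\int_0^tu_x$, $\theta=(E-u^2/2)/\cc$, and $\Sigma$ is as in \eqref{full}. Put $m=\frac1v-\frac1{v_0}$ and
\[
F_1=m\Big(\mu u_x-\frac K\cc E\Big)+\frac{Ku^2}{2\cc v},\qquad
F_2=\frac\kappa\cc\Big(mE_x-\frac{uu_x}v\Big)+u\Sigma .
\]
Define $\mathcal M(u,E)=(\tilde u,\tilde E)$ by solving, in this order and with the initial data of \eqref{cons},
\begin{equation}\label{map}
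\tilde E_t=\Big(\frac\kappa{\cc v_0}\tilde E_x+F_2\Big)_x,\qquad
\tilde u_t=\Big(\frac\mu{v_0}\tilde u_x-\frac K{\cc v_0}\tilde E+F_1\Big)_x .
\end{equation}
When $(\tilde u,\tilde E)=(u,E)$, this is exactly \eqref{cons}. We work in
\[
\mathcal X=\big(\V^{1/2,2}\cap\V^{3/4,\infty}\big)\times\V^{5/6,6/5}.
\]

\begin{lemma}\label{keyB}
Let $M>0$, and let $MT^{1/4}$ be small enough. On the closed ball of radius $M$ in $\mathcal X$,
\[
\|\mathcal Mw\|_{\mathcal X}\le C_0+C_MT^{1/4},\qquad
\|\mathcal Mw_1-\mathcal Mw_2\|_{\mathcal X}\le C_MT^{1/4}\|w_1-w_2\|_{\mathcal X}.
\]
Here $C_0$ is independent of $M$ and $T$, and $C_M$ is independent of $T$.
\end{lemma}

\begin{proof}
\emph{1. The data.} Let $h_1$ and $h_2$ be primitives of $u_0$ and $u_0^2/2$. By Young's inequality,
\[
\|\Delta_yh_1\|_2\le|y|\,\|u_0\|_2,\qquad \|\Delta_yh_1\|_\infty\le|y|^{1/2}\|u_0\|_2,\qquad \|\Delta_yh_2\|_{6/5}\le|y|^{5/6}\|u_0\|_2^2 .
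\]
The even function $\omega(y)=\|\Delta_y\bar\theta_0\|_{6/5}$ satisfies $\omega(y)\le\omega(\xi)+\omega(y-\xi)$. Averaging over $\xi\in(0,y)$ gives
\begin{equation}\label{omega}
\omega(y)\le2\Big(\frac1y\int_0^y\omega^{6/5}\Big)^{5/6}\le2y^{1/3}\|\theta_0\|_{\dot W^{-2/3,6/5}}\qquad(y>0).
\end{equation}
So $[h_1]_{1/2,2}$, $[h_1]_{3/4,\infty}$, $[h_2]_{7/12,6/5}$ and $[\cc\bar\theta_0+h_2]_{5/6,6/5}$ are finite.

\emph{2. The nonlinear terms.} By Lemma \ref{rules}(v), and by Lemma \ref{volume} with $\delta=\frac14$,
\begin{gather*}
u\in X^{0,2}\cap X^{1/12,3}\cap X^{1/4,\infty},\qquad u_x,\,E\in X^{1/2,2}\cap X^{3/4,\infty},\\
E_x\in X^{5/6,6/5},\qquad 1/v\in X^{0,\infty},\qquad m\in X^{-1/4,\infty}.
\end{gather*}
Lemma \ref{rules}(i),(ii) now gives, in turn,
\begin{gather}
u^2\in X^{1/4,2}\cap X^{1/2,\infty},\qquad \theta,\,\Sigma\in X^{1/2,2},\qquad uu_x,\,u\Sigma\in X^{7/12,6/5},\label{prod}\\
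F_1\in X^{1/4,2}\cap X^{1/2,\infty},\qquad F_2\in X^{7/12,6/5}.\label{gain}
\end{gather}
By the same lemmas, each of these quantities is a bounded Lipschitz function of $(u,E)$ on the ball, uniformly in $T$. Raising the weights in \eqref{gain} by $\frac14$, we find that
\[
(F_1,F_2)\in\big(X^{1/2,2}\cap X^{3/4,\infty}\big)\times X^{5/6,6/5}
\]
has norm and Lipschitz constant at most $C_MT^{1/4}$.

\emph{3. Conclusion.} Lemma \ref{main} bounds $\tilde E$ in $\V^{5/6,6/5}$, and hence in $X^{1/2,2}\cap X^{3/4,\infty}$. It then bounds $\tilde u$ in $\V^{1/2,2}\cap\V^{3/4,\infty}$. This proves the first estimate. Differences solve \eqref{map} with zero data, so the second follows in the same way.
\end{proof}

The link between \eqref{cons} and \eqref{full} is the balance of kinetic energy.

\begin{lemma}\label{kinetic}
Let $u\in X^{0,2}$ solve $u_t=\Sigma_x$ with $u(0)\in L^2$. If $0\le s<t<T$ and $u_x,\Sigma\in L^2((s,t)\times\R)$, then
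\begin{equation}\label{kin}
\frac{u(t)^2-u(s)^2}2=\partial_x\int_s^tu\Sigma-\int_s^t\Sigma u_x .
\end{equation}
\end{lemma}

\begin{proof}
For the mollifications of $u$ and $\Sigma$ in $x$, this is the chain rule. All the products converge in $L^1$ as the mollification is removed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $M=C_0+1$ and small $T$, the map $\mathcal M$ has a fixed point $(u,E)$, which solves \eqref{cons}. Lemma \ref{volume} gives the bounds on $v$. By \eqref{prod} and $\cc\theta_x=E_x-uu_x$, all the weighted norms in $Z_T$ are finite. We turn to the three Lebesgue norms.

\emph{1. The temperature.} Let $\theta_L=\partial_xS(t)\bar\theta_0$, with $\phi=\kappa/(\cc v_0)$. By \eqref{duh}, $E-\cc\theta_L$ is the solution of \eqref{lin} with $h=h_2$ and $F=F_2$. Lemma \ref{main} and \eqref{gain} place it in $\V^{7/12,6/5}\subset X^{1/4,2}$. Together with \eqref{prod}, this gives
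\[
\theta-\theta_L\in X^{1/4,2}\subset L^2_T,\qquad (\theta-\theta_L)_x\in X^{7/12,6/5}\subset L^{6/5}_T .
\]
To estimate $\theta_L$, put $b(t)=t^{-1/6}\int\Gamma_t(y)\omega(y)\,dy$, which is bounded by \eqref{omega}. By \eqref{cancel}, and by \eqref{sob} with $\ell=\sqrt t$,
\[
\|\theta_L(t)\|_2\lesssim t^{-1/2}b(t),\qquad \|\partial_x\theta_L(t)\|_{6/5}\lesssim t^{-5/6}b(t).
\]
Jensen's inequality yields
\begin{equation}\label{b}
\int_0^1b^{6/5}\frac{dt}t\lesssim\int_\R\omega(y)^{6/5}\int_0^1t^{-6/5}\Gamma_t(y)\,dt\,dy
\lesssim\int_\R\frac{\omega(y)^{6/5}}{|y|^{7/5}}\,e^{-c|y|/2}\,dy<\infty .
\end{equation}
As $b$ is bounded, $\int_0^1b^2\,dt/t$ is finite too. Hence $\theta\in L^2_T$ and $\theta_x\in L^{6/5}_T$.

\emph{2. The velocity.} Lemma \ref{kinetic} applies for $s>0$. Integrating \eqref{kin} over $\R$ gives
\[
\int_s^t\!\int_\R\frac{\mu u_x^2}v\le\frac12\|u(s)\|_2^2+\int_s^t\!\int_\R\frac{K\theta u_x}v .
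\]
Absorb $u_x$ on the right by Cauchy's inequality, and let $s\to0$ and $t\to T$. We obtain $\|u_x\|_{L^2_T}\lesssim|u|_{0,2}+\|\theta\|_{L^2_T}$, so $\|(u,\theta)\|_{Z_T}<\infty$. In particular $\Sigma\in L^2_T$, and \eqref{kin} holds with $s=0$. Subtracting it from the equation for $E$ gives the temperature equation of \eqref{full}, with datum $\theta_0$.

\emph{3. Uniqueness.} Take any solution of \eqref{full} with $\inf v>0$ and $\|(u,\theta)\|_{Z_T}<\infty$. Then $1/v\in X^{0,\infty}$ and $\Sigma\in X^{1/2,2}\cap L^2_T$. Remark \ref{auto} gives $u\in\V^{1/2,2}\subset X^{1/12,3}\cap X^{1/4,\infty}$, and therefore also $u\in\V^{3/4,\infty}$. Adding \eqref{kin} with $s=0$ to the temperature equation gives \eqref{cons}. Both $E_x$ and $\kappa\theta_x/v+u\Sigma$ lie in $X^{5/6,6/5}$, so $(u,E)\in\mathcal X$ by Remark \ref{auto}.

Given two such solutions $w_i=(u_i,E_i)$, move the origin to the largest time up to which they agree, as in Section \ref{secisen}. Their difference solves \eqref{map} with zero data and with $F_1,F_2$ replaced by their differences. Steps 2 and 3 of the proof of Lemma \ref{keyB} give $\|w_1-w_2\|_{\mathcal X}\le C(T')^{1/4}\|w_1-w_2\|_{\mathcal X}$ on a short interval $(0,T')$. Hence the solutions agree on all of $[0,T]$.
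\end{proof}

We close this section with data that need not decay. Let $\chi_z=\chi(\cdot-z)$, where $\chi$ is smooth and $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. Let $I$ range over the intervals of length one, and define $Z_T(I)$ by taking all spatial norms over $I$.

\begin{theorem}\label{thmC}
Assume \eqref{v0} and $\sup_z\big(\|u_0\chi_z\|_2+\|\theta_0\chi_z\|_{\dot W^{-2/3,6/5}}\big)<\infty$. Then the conclusions of Theorem \ref{thmB} hold with $\sup_I\|(u,\theta)\|_{Z_T(I)}$ in place of $\|(u,\theta)\|_{Z_T}$.
\end{theorem}

\begin{proof}
Read $\|\cdot\|_q$ as $\sup_I\|\cdot\|_{L^q(I)}$. This norm is translation invariant, and it satisfies the inequalities of H\"older and Minkowski as well as \eqref{sob} for $\ell\le1$. Since $H$ decays exponentially, Sections \ref{secpre} and \ref{secmain} are unchanged.

Let $\bar\theta_0$ be a primitive of $\theta_0$, and put $\omega_I(y)=\|\Delta_y\bar\theta_0\|_{L^{6/5}(I)}$. On $(z-1,z+1)$, $\bar\theta_0$ differs by a constant from a primitive of $\theta_0\chi_z$. Thus $\int_{|y|\le1/2}\omega_I^{6/5}|y|^{-7/5}dy$ is bounded uniformly in $I$. The averaging in \eqref{omega}, with $\omega_{I-1}+\omega_I+\omega_{I+1}$ on the right, gives $\omega_I(y)\le C|y|^{1/3}$ for $|y|\le\frac12$. It follows that $\omega_I(y)\le C|y|$ for larger $|y|$. The bounds on $h_1,h_2$ for $|y|\le1$ are local. So Lemma \ref{keyB} still holds.

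In Step 1 of the last proof, estimate $\theta_L$ on $I$ using $\omega_I$; the bound \eqref{b} is uniform in $I$. Identity \eqref{kin} is local, and in Step 2 we test it with $\chi_z$. The extra term $\iint\chi_z'u\Sigma$ is bounded because $u\Sigma\in X^{1/2,1}$. Step 3 is unchanged.
\end{proof}

\begin{remark}
Theorem \ref{thmC} corresponds to \cite[Theorem 5.2]{CHN}, with one difference. In the Lebesgue norms there, the supremum over $I$ is written inside the time integral. We do not claim that bound, which fails already for the heat equation. Indeed, for $u_0=\sum_{n\ge1}\chi_{10n}\sin(2^nx)$ and small $t$, choosing $4^nt\sim1$ shows that $\sup_I\|\partial_xe^{t\partial_x^2}u_0\|_{L^2(I)}\gtrsim t^{-1/2}$.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{kernel}]
\emph{1. The Green function.} Let $\lambda=\zeta^2\ne0$ with $|\arg\zeta|\le3\pi/8$. For a complex $f\in H^1(\R)$ and an interval $J$, put $N_J(f)=\int_J(|\zeta f|^2+|f'|^2)$. Then
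\begin{equation}\label{coer}
N_J(f)\lesssim\Big|\int_J\Big(\frac\lambda\phi|f|^2+|f'|^2\Big)\Big|,\qquad |\zeta|\,|f(x)|^2\le N_{(x,\infty)}(f).
\end{equation}
For the first inequality, multiply the integral by $\bar\zeta/|\zeta|$ and take the real part. For the second, integrate $(|f|^2)'$ over $(x,\infty)$.

By the Lax--Milgram lemma, there is a unique $G=G_\lambda(\cdot,y)\in H^1$ with
\begin{equation}\label{green}
\int_\R\Big(\frac\lambda\phi G\psi+G'\psi'\Big)=\psi(y)\quad\text{for all }\psi\in H^1,
\qquad\text{that is,}\quad G''=\frac\lambda\phi G-\delta_y .
\end{equation}
The invertible operator $\lambda/\phi-\partial_x^2:H^1\to H^{-1}$ depends holomorphically on $\lambda$. So $G$, as an element of $H^1$, is holomorphic in $\lambda$ and continuous in $(\lambda,y)$. The form in \eqref{green} is symmetric, whence $G_\lambda(x,y)=G_\lambda(y,x)$. Also $G_{\bar\lambda}=\overline{G_\lambda}$.

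Taking $\psi=\bar G$ and using \eqref{coer}, we get $N_\R(G)\lesssim|G(y)|\le(N_\R(G)/|\zeta|)^{1/2}$. Thus $N_\R(G)\lesssim|\zeta|^{-1}$. For $x>y$, put $n(x)=N_{(x,\infty)}(G)$. Multiply the equation by $\bar G$ and integrate over $(x,\infty)$. By \eqref{coer},
\[
n(x)\lesssim|G(x)G'(x)|\le-n'(x)/|\zeta| .
\]
Hence $n(x)\lesssim|\zeta|^{-1}e^{-2c|\zeta|(x-y)}$. By \eqref{coer} and symmetry, for all $x,y$,
\begin{equation}\label{decay}
|G_\lambda(x,y)|\lesssim|\lambda|^{-1/2}e^{-c|\lambda|^{1/2}|x-y|}.
\end{equation}
Taking for $\psi$ in \eqref{green} dilated cutoffs that tend to $1$, we also get $\int G/\phi=1/\lambda$.

\emph{2. The kernel.} Let $\mathcal C$ be the boundary of $\{|\lambda|>\rho,\ |\arg\lambda|<3\pi/4\}$, oriented upwards, and set
\[
H(t,x,y)=\frac1{2\pi i}\int_{\mathcal C}e^{\lambda t}G_\lambda(x,y)\,d\lambda .
\]
By Cauchy's theorem, $H$ does not depend on $\rho>0$. It is real, continuous, symmetric in $(x,y)$ and smooth in $t>0$. Since $\int_{\mathcal C}e^{\lambda t}d\lambda=0$, the Dirac mass in \eqref{green} drops out, and $\partial_x^2H=\partial_tH/\phi(x)$. Since $\int_{\mathcal C}e^{\lambda t}d\lambda/\lambda=2\pi i$, we have $\int H\,dy/\phi(y)=1$.

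Differentiate under the integral and then choose $\rho=1/t$. By \eqref{decay}, for every $k\ge0$,
\[
|\partial_t^kH|\lesssim e^{-c|x-y|/\sqrt t}\int_{\mathcal C}|e^{\lambda t}|\,|\lambda|^{k-1/2}\,|d\lambda|\lesssim t^{-k}\Gamma_t(x-y).
\]
This is the case $j=0$. The case $j=2$ follows from $\partial_x^2H=\partial_tH/\phi(x)$. In particular $\partial_t^kH(t,\cdot,y)\in H^2$, so its $x$-derivative vanishes at $\pm\infty$. Integrating the bound for $j=2$ over $(x,\infty)$ if $x\ge y$, and over $(-\infty,x)$ otherwise, gives the case $j=1$.
\end{proof}

\end{document}
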